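\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cc}{\mathcal C}
\newcommand{\cg}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\Cor}{\operatorname{Cor}}

\title[Sharp almost sure mixing rates]{Sharp almost sure mixing rates for non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for random perturbations of non-uniformly expanding maps, correlations along random orbits decay as fast as the measure of the tail sets. Averaged tails of order $e^{-cn^\upsilon}$ give the exponent $\upsilon$, where Li and Vilarinho obtained $\upsilon/4$, or $\upsilon/2$ for uniform tails. Tails of order $n^{-a}$, $a>0$, give the exponent $a$, which gains a power of $n$ even for a single map. Examples show that all these exponents are optimal. For Viana maps we obtain the almost sure rate $e^{-c\sqrt n}$, and we prove a matching lower bound for a dense set of unperturbed Viana maps.
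\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth map that expands only on average often preserves an absolutely continuous probability measure. One would like to read the speed at which this measure mixes from the speed at which expansion sets in. The latter is measured by the volume of the \emph{tail set}, formed by the points which at time $n$ have expanded too little or have recurred too strongly to the critical set.

Using the towers of Young \cite{Y99}, Alves, Luzzatto and Pinheiro \cite{ALP} showed that tails of order $n^{-a}$, $a>1$, give correlations of order $n^{1-a}$. Gou\"ezel \cite{G06} showed that stretched exponential tails give correlations with the same exponent. In the opposite direction, correlations of order $n^{-a}$ give large deviations of order $n^{-a}$ \cite{M09}. So one power of $n$ is lost on the way round; see \cite{AMM} for a recent account of this discrepancy.

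Now let the map be chosen at random at each step, according to a sequence $\w$. The invariant measure is replaced by a family $\{\mu_\w\}$, and the almost sure, or quenched, \emph{future} and \emph{past correlations} are
\begin{align*}
C^+_\w(\varphi,\psi,n)&=\Big|\int(\varphi\circ f_\w^n)\,\psi\,d\mu_\w-\int\varphi\,d\mu_{\sigma^n\w}\int\psi\,d\mu_\w\Big|,\\
C^-_\w(\varphi,\psi,n)&=C^+_{\sigma^{-n}\w}(\varphi,\psi,n),
\end{align*}
where $\sigma$ is the shift. Li and Vilarinho \cite{LV} estimated them for independent perturbations, by means of the random towers of Baladi, Benedicks and Maume-Deschamps \cite{BBM}. From tails of order $e^{-cn^\upsilon}$ they obtained, after a random waiting time, the exponent $\upsilon/2$ if the tail estimate is uniform in $\w$, and $\upsilon/4$ if it holds on average.

The theory of random towers has since advanced. Under uniformity assumptions on the tower, exponential return times give exponential decay \cite{Du,ABR}, stretched exponential ones give an unspecified exponent \cite{ABR}, and polynomial ones give Young's rate up to an arbitrarily small power \cite{BBR,ABR}. Ergodic noise is treated in \cite{ABRV}, for uniformly exponential return times. Lamb, Tenaglia and Turaev \cite{LTT} build towers with exponential tails when the noise is diffusive. For arbitrary sequences of maps with a given inducing scheme, loss of memory is proved in \cite{KL} (polynomial) and \cite{LT} (stretched exponential). The last result is the closest to the stretched exponential case of our Theorem~\ref{thB}(i).

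Here we prove that nothing is lost in the exponent between the tail sets and the correlations, on the exponential, stretched exponential and polynomial scales. For independent noise a bound on the averaged tails is enough. For mixing maps with uniform tails, neither independence nor a waiting time is needed. We build no tower. Instead we remove a small smooth fraction of the density at each hyperbolic time, and couple the resulting renewal processes. Hyperbolic times are due to Alves \cite{A00}, and the coupling follows the ideas of \cite{Y99} and of Korepanov, Kosloff and Melbourne \cite{KKM}.

We also show that the exponents are optimal. In particular, it is asked in \cite{LV} whether the decay is really stretched exponential, and a faster rate for the maps of Viana \cite{V97} was considered possible in \cite{L03}. We prove that Gou\"ezel's rate $e^{-c\sqrt n}$ is exact, up to the constant $c$, on a dense set of Viana maps.

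Two questions remain open. As in \cite{LV}, one of our observables is merely bounded, and we do not know whether Viana maps mix faster when both are H\"older. We also do not treat averaged polynomial tails for general ergodic noise.

The setting is fixed in \S2 and the results are stated in \S3. In \S4 we state the intermediate results and deduce the upper bounds from them. Applications and lower bounds are in \S5. The intermediate results are proved in \S6 and \S7.

\section{Random perturbations and tail sets}

Let $M$ be a compact connected Riemannian manifold with normalized volume $m$. Let $f\colon M\to M$ be a $C^2$ map which is a local diffeomorphism outside a compact set $\cc\supset\partial M$ of zero volume. We assume that $\cc$ is empty or \emph{non-degenerate}: there are $B>1$ and $\beta>0$ such that, for $x\notin\cc$ and $\dist(x,y)<\dist(x,\cc)/2$,
\[
\|Df(x)^{\pm1}\|\le \frac{B}{\dist(x,\cc)^{\beta}},\qquad |g(x)-g(y)|\le\frac{B\dist(x,y)}{\dist(x,\cc)^{\beta}},
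\]
where $g$ is either of the functions $\log\|Df^{-1}\|$ and $\log|\det Df|$. Put $\dist_\delta(x,\cc)=\dist(x,\cc)$ if this is less than $\delta$, and $\dist_\delta(x,\cc)=1$ otherwise.

Let $t\mapsto f_t$ be a continuous map from a metric space $T$ to $C^2(M,M)$, with $f_{t^*}=f$. If $\cc\ne\emptyset$ we assume, as in \cite{LV}, that $Df_t=Df$; additive noise is the model case. Let $T_\epsilon$ be the ball of radius $\epsilon$ about $t^*$, let $\Omega=T_\epsilon^\ZZ$, and let $\sigma$ be the left shift. We write $f_\w^n=f_{\w_{n-1}}\circ\dots\circ f_{\w_0}$, and $\w^*$ for the constant sequence $t^*$.

Fix $\alpha>0$, $A>\max\{\alpha,\log\sup\|Df\|\}$, $0<2b<\min\{1,1/\beta\}$, $0<\delta<1$ and
\begin{equation}\label{gamma}
0<\gamma<b\alpha^2/(4A).
\end{equation}
This is the usual smallness condition on $\gamma$, and it is used only in Proposition~\ref{hyp}(i). None of these constants depends on $\epsilon$. The \emph{tail set} $\Gamma_\w^n$ is the set of $x$ for which at least one of the inequalities
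\[
\sum_{j=0}^{n-1}\log\|Df_{\w_j}(f_\w^jx)^{-1}\|\le-\alpha n,\qquad \sum_{j=0}^{n-1}-\log\dist_\delta(f_\w^jx,\cc)\le\gamma n
\]
fails. The second is omitted if $\cc=\emptyset$. This set is contained in the tail set of \cite{LV}, which also records failures at later times. We drop $\w^*$ from the notation when dealing with $f$ itself.

\begin{definition}
The map $f$ is \emph{non-uniformly expanding} if almost every point lies outside $\Gamma^n$ for infinitely many $n$. It is \emph{essentially transitive} if there is a non-empty open set $W$ such that, for all non-empty open sets $U\subset M$ and $U'\subset W$, we have $f^n(U)\cap U'\neq\emptyset$ for some $n$. It is \emph{essentially mixing} if this holds for all large $n$.
\end{definition}

Topologically transitive and mixing maps satisfy these conditions with $W=M$. Allowing a smaller $W$ covers attractors together with their basins.

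A \emph{rate} is a function of one of the forms
\[
r(n)=Ce^{-cn^\upsilon}\quad(0<\upsilon\le1),\qquad r(n)=Cn^{-a}\quad(a>0).
\]
Given $r$, the symbol $\hat r$ denotes a rate of the same form with \emph{the same exponent} $\upsilon$ or $a$. The positive constants $C,c$, and hence $\hat r$, may change from line to line.

\section{Main results}

Throughout, $f$ is non-uniformly expanding and essentially transitive. The results hold for $\epsilon\le\epsilon_0$ and for an integer $q\ge1$. Both $\epsilon_0$ and $q$ depend only on the data of \S2, and not on the law of the noise or on the rate. If $f$ is essentially mixing, then $q=1$. Put
\[
\Cor_\w(n)=\sup\big\{C^\pm_\w(\varphi,\psi,k):\ k\ge n,\ k\in q\ZZ,\ \sup|\varphi|\le1,\ \lip(\psi)\le1\big\}.
\]

\begin{maintheorem}\label{thA}
Let $P=\theta^\ZZ$ for a probability measure $\theta$ on $T_\epsilon$. Assume that $\int m(\Gamma_\w^n)\,dP\le r(n)$ for a rate $r$ and all $n\geq1$. Then:
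\begin{enumerate}
\item[(i)] for $P$ a.e.\ $\w$ there is a probability measure $\mu_\w\ll m$, with $(f^q_\w)_*\mu_\w=\mu_{\sigma^q\w}$;
\item[(ii)] $\int\Cor_\w(n)\,dP\le\hat r(n)$ for all $n\ge1$;
\item[(iii)] if $r(n)=Ce^{-cn^\upsilon}$, there are $C_1,c_1>0$ and a waiting time $n_0(\w)$ such that
\[
\Cor_\w(n)\le e^{-c_1n^\upsilon}\ \text{ for } n\ge n_0(\w),\qquad P(n_0>n)\le C_1e^{-c_1n^\upsilon};
\]
if $r(n)=Cn^{-a}$, then almost surely $\Cor_\w(n)=O(n^{-a}(\log n)^{1+\eta})$ for every $\eta>0$.
\end{enumerate}
\end{maintheorem}

The hypothesis of each of the three main results of \cite{LV} implies ours. So both $\upsilon/2$ and $\upsilon/4$ can be replaced there by $\upsilon$. For mixing maps we can also dispense with independence.

\begin{maintheorem}\label{thB}
Let $f$ be essentially mixing.
\begin{enumerate}
\item[(i)] Let $\Omega_0=\sigma\Omega_0\subset\Omega$, and assume that $m(\Gamma_\w^n)\le r(n)$ for a rate $r$, all $\w\in\Omega_0$ and all $n\ge1$. Then there are probability measures $\mu_\w\ll m$ with $(f^1_\w)_*\mu_\w=\mu_{\sigma\w}$ and
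\[
\Cor_\w(n)\le\hat r(n)\quad\text{for every }\w\in\Omega_0\text{ and every }n\ge1.
\]
\item[(ii)] Let $P$ be any ergodic $\sigma$-invariant probability measure, and assume that $\int m(\Gamma_\w^n)\,dP\le r(n)=Ce^{-cn^\upsilon}$. Then such measures $\mu_\w$ exist for $P$ a.e.\ $\w$, and $\Cor_\w(n)\le\hat r(n)$ for all $n$ larger than some $n_0(\w)$.
\end{enumerate}
\end{maintheorem}

With $\Omega_0=\{\w^*\}$, part (i) replaces the rate $n^{1-a}$, $a>1$, of \cite{ALP,G06} by $n^{-a}$, $a>0$. No further gain is possible, even without noise.

\begin{maintheorem}\label{thC}
For every $0<\upsilon\le1$ there is a topologically mixing, non-uniformly expanding circle map as in \S2 such that, for all large $n$,
\[
m(\Gamma^n)\le e^{-cn^\upsilon}\quad\text{and}\quad\Cor(n)\ge e^{-Cn^\upsilon}.
\]
For every $a>0$ there is such a map with $m(\Gamma^n)\le Cn^{-a}$ and $\Cor(n)\ge cn^{-a}$.
\end{maintheorem}

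\begin{maintheorem}\label{thD}
In the $C^3$ open set $\mathcal V$ of Viana maps described in \S\ref{viana} there is a dense set of maps $f$ for which
\[
e^{-C\sqrt n}\le\Cor(n)\le e^{-c\sqrt n}\quad\text{for all large }n,
\]
with $C,c$ depending on $f$. For a residual set of $f\in\mathcal V$, $\Cor(n)$ is not $O(e^{-n^\upsilon})$ for any $\upsilon>1/2$.
\end{maintheorem}

The upper bound in Theorem~\ref{thD} is due to Gou\"ezel \cite{G06}.

\section{Outline of the strategy}

There are two steps. We first mark, along a random orbit, times at which the position has one of finitely many fixed distributions. We then show that two independent orbits soon receive the same mark at the same time.

\subsection{Random renewal schemes}
Let $\Omega_*$ be the set of $\w$ such that $\liminf_n m(\Gamma^n_{\sigma^k\w})=0$ for all $k\in\ZZ$. It contains $\Omega_0$ in Theorem~\ref{thB}(i), and by Fatou's lemma it has full measure in Theorems~\ref{thA} and~\ref{thB}(ii). A \emph{state} is a pair $(k,i)\in\ZZ\times\{1,\dots,J\}$, and $k$ is its \emph{time}. Given times $k_0<k_1<\cdots$, we call $[k_p,k_{p+1}]$ a \emph{step}, of length $k_{p+1}-k_p$.

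\begin{theorem}\label{scheme}
There are smooth probability densities $\rho_1,\dots,\rho_J$, constants $\epsilon_0>0$ and $\kappa,\zeta,c_0\in(0,1)$, and positive integers $q,\ell_1,\dots,\ell_J$ with $q\mid\ell_1$, such that the following holds for $\epsilon\le\epsilon_0$.

For each $\w\in\Omega_*$ and each state $(s,i)$ there is a probability space carrying an orbit $x_k=f^{k-s}_{\sigma^s\w}(x_s)$, $k\ge s$, a filtration $(\cg_p)_{p\ge0}$ generated by countable partitions, and adapted states $(k_p,i_p)$ with increasing times and $(k_0,i_0)=(s,i)$, such that:
\begin{enumerate}
\item[(R1)] Given $\cg_p$, the point $x_{k_p}$ has law $\rho_{i_p}m$, and the later states are distributed as if we had started at $(k_p,i_p)$. The probability of a step from $(k,j)$ to $(k+n,j')$ is a measurable function of $j,j',n$ and $(\w_k,\dots,\w_{k+n-1})$ only.
\item[(R2)] On each atom of $\cg_p$, and for $s\le k\le k_p$, the point $x_k$ lies in a set of diameter at most $\kappa^{k_p-k}$.
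\item[(R3)] For $\ell\ge1$, the probability that some step longer than $\ell$ starts in $[s,s+\zeta\ell/2]$ is at most $Cm(\Gamma^\ell_{\sigma^s\w})+Ce^{-c\ell}$, with $C,c$ independent of $\w$.
\item[(R4)] For $n\ge0$, the state $(s+\ell_i+qn,1)$ is visited with probability at least $c_0^{n+1}$.
\end{enumerate}
If $f$ is essentially mixing, then $q=1$.
\end{theorem}

We call this object the \emph{scheme started at $(s,i)$}. Note that (R3) controls all the steps starting in an interval of length proportional to $\ell$, and not just the first one. This is what recovers the missing power of $n$.

\subsection{Long steps and coupling}
The next lemma is purely probabilistic. It says that long steps fill only a small part of the time.

\begin{lemma}\label{long}
Let $k_0<k_1<\cdots$ be random integers adapted to a filtration $(\cg_p)$. Let $\Sigma_L(u,n)$ be the total length of the steps longer than $L$ that meet $[u,u+n]$. Let $r$ be a rate, $0<\zeta\le1$ and $K>0$. Assume one of the following, for all $p\ge0$ and $\ell\ge1$:
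\begin{enumerate}
\item[(a)] given $\cg_p$, the probability that some step longer than $\ell$ starts in $[k_p,k_p+\zeta\ell/2]$ is at most $r(\ell)$;
\item[(b)] $r(\ell)=Ce^{-c\ell^\upsilon}$ and $\PP(k_{p+1}-k_p>\ell\mid\cg_p)\le Z_{k_p}r(\ell)$, where the numbers $Z_k\ge0$ satisfy $\sum_{|k-u|\le N}Z_k\le KN$ for all $N\ge n$.
\end{enumerate}
Then for every $\eta>0$ there are $L$ and $\hat r$, depending only on $\eta,r,\zeta,K$, such that
\[
\PP\big(\Sigma_L(u,n)>\eta n\big)\le\hat r(n).
\]
\end{lemma}

For $s,s'\in q\ZZ$ with $s,s'\le u$, take two independent schemes for the same $\w$, started at $(s,1)$ and $(s',1)$. Let $U_\w(s,s';u,n)$ be the probability that they have no common state with time in $[u,u+n]$.

\begin{theorem}\label{coupling}
Uniformly in $s,s',u$, we have:
\begin{enumerate}
\item[(i)] $\int U_\w(s,s';u,n)\,dP\le\hat r(n)$ in the setting of Theorem~\ref{thA};
\item[(ii)] $U_\w(s,s';u,n)\le\hat r(n)$ for $\w\in\Omega_0$ in the setting of Theorem~\ref{thB}(i);
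\item[(iii)] $U_\w(s,s';u,n)\le\hat r(n)$ for $n\ge\max\{|u|,n_1(\w)\}$ in the setting of Theorem~\ref{thB}(ii), where $n_1$ is finite almost everywhere.
\end{enumerate}
\end{theorem}

\subsection{From coupling to correlations}
We now prove Theorems~\ref{thA} and~\ref{thB}. Let $(x_k)$ and $(x_k')$ be the orbits of the two schemes. Let $\Psi$ be a bounded random variable determined by the filtration of the first scheme, stopped at its first state with time at least $u$. If $|\varphi|\le1$ and $k\ge u+n$, then
\begin{equation}\label{basic}
\big|\EE\big[\Psi\,(\varphi(x_k)-\varphi(x_k'))\big]\big|\le2\sup|\Psi|\;U_\w(s,s';u,n).
\end{equation}
Indeed, split the event that there is a common state with time in $[u,u+n]$ according to the atoms of the two filtrations at the first such state. On each piece $\Psi$ is constant. By (R1) the two points have the same conditional law at that time, and hence at time $k$. So this event contributes zero.

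Write $\nu_s^k=(f^{k-s}_{\sigma^s\w})_*(\rho_1m)$ for the law of $x_k$. It is absolutely continuous. Taking $\Psi=1$ we get, in total variation norm,
\[
\|\nu_s^0-\nu_{s'}^0\|\le2U_\w(s,s';-n,n)\qquad\text{for }s,s'\le-n.
\]
By Theorem~\ref{coupling}, the densities of $\nu^0_s$ converge as $s\to-\infty$ in $q\ZZ$. The convergence is in $L^1(m)$, for each or almost each $\w$, in Theorem~\ref{thB}, and in $L^1(P\times m)$ in Theorem~\ref{thA}. Call the limit measure $\mu_\w$. In the case of Theorem~\ref{thA} we pass to a subsequence of $s$ along which, almost surely, $\nu_s^k\to\mu_{\sigma^k\w}$ for every $k\in q\ZZ$. In all cases we obtain $(f_\w^q)_*\mu_\w=\mu_{\sigma^q\w}$.

Next let $s=s'\le j\le u$ and $\lip(\psi)\le1$. Subtracting a constant, we may assume $|\psi|\le\operatorname{diam}M$. By (R2) there is $\Psi$ as above with $|\Psi|\le\operatorname{diam}M$ and $|\Psi-\psi(x_j)|\le\kappa^{u-j}$. Since $x'$ is an independent copy of $x$, \eqref{basic} gives
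\[
\big|\operatorname{Cov}(\psi(x_j),\varphi(x_k))\big|\le CU_\w(s,s;u,n)+2\kappa^{u-j}\qquad(k\ge u+n).
\]
Use this with $j=0$, $u=n$ for future correlations, and with $j\le-2n$, $u=-n$, $k=0$ for past correlations. Letting $s\to-\infty$,
\[
\Cor_\w(2n)\le C\liminf_{s\to-\infty}\big(U_\w(s,s;n,n)+U_\w(s,s;-n,n)\big)+2\kappa^n .
\]
As $\Cor_\w$ is bounded and non-increasing, Theorem~\ref{coupling} gives Theorem~\ref{thB} and, with Fatou's lemma, Theorem~\ref{thA}(ii).

For Theorem~\ref{thA}(iii), suppose first that $\hat r(n)=Ce^{-2cn^\upsilon}$. By Markov's inequality, the probability that $\Cor_\w(k)>e^{-ck^\upsilon}$ for some $k\ge n$ is at most $C\sum_{k\ge n}e^{-ck^\upsilon}$, so we may take $c_1=c/2$. In the polynomial case $\sum_{i\ge1}2^{ia}i^{-1-\eta}\Cor_\w(2^i)$ is integrable, hence finite almost surely, and we conclude by monotonicity. \qed

\section{Applications and lower bounds}

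\subsection{Local diffeomorphisms}
Consider the open class $\bar{\mathcal U}$ of topologically mixing local diffeomorphisms in \cite[\S5.1]{LV}, which goes back to \cite{ABV}. For small $\epsilon$ their tails are exponential, uniformly over all sequences $\w$ \cite{AA}. Theorem~\ref{thB}(i) gives $\Cor_\w(n)\le Ce^{-cn}$ for every $\w$ and every $n$, in place of $e^{-c\sqrt n}$ after a waiting time.

\subsection{Viana maps}\label{viana}
Let $Q(x)=a_0-x^2$, where $a_0\in(1,2)$ is such that $0$ is strictly preperiodic and $Q$ is topologically mixing on $[Q^2(0),Q(0)]$. For an integer $d\ge16$ and a sufficiently small $\tau>0$, the map
\[
\hat f(s,x)=\big(ds \bmod 1,\ Q(x)+\tau\sin2\pi s\big)
\]
sends a cylinder $M=S^1\times I$ into its interior. Let $\mathcal V$ be a sufficiently small $C^3$ neighbourhood of $\hat f$. We use the following known facts about $f\in\mathcal V$.
\begin{enumerate}
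\item[(V1)] The critical set is non-degenerate and $m(\Gamma^n)\le Ce^{-c\sqrt n}$ \cite{V97,AA,ALP}. For the random perturbations of \cite[\S5.2]{LV}, the same bound holds for $m(\Gamma^n_\w)$, uniformly over almost all $\w$ \cite{AA,AV13}.
\item[(V2)] Every non-empty open set has an iterate equal to $\Lambda=\bigcap_nf^n(M)$. There is a unique absolutely continuous invariant probability measure $\mu$, and it depends continuously on $f$ \cite{AV02}.
\end{enumerate}
Orbits can be near $\partial M$ only at time $0$, so including $\partial M$ in $\cc$ does not affect (V1), after a slight increase of $\gamma$. By (V2), $f$ is essentially mixing with $W=\operatorname{int}\Lambda$. Theorem~\ref{thB}(i) therefore improves the exponent $1/4$ of \cite{LV} as follows.

\begin{corollary}
For small random perturbations of a Viana map as in (V1), $\Cor_\w(n)\le Ce^{-c\sqrt n}$ for almost every $\w$ and all $n\ge1$, with $q=1$.
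\end{corollary}

Our lower bounds come from balls that stay small for a long time.

\begin{lemma}\label{ball}
Let $\mu$ be $f$-invariant. If $\mu\big(f^n(\overline B(p,\varrho))\big)\le1/2$, then $\Cor(n)\ge\frac\varrho4\,\mu(B(p,\varrho/2))$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the indicator of $f^n(\overline B(p,\varrho))$ and $\psi=\max\{0,\varrho-\dist(\cdot,p)\}$. Their correlation at time $n$ is $(1-\int\varphi\,d\mu)\int\psi\,d\mu$.
\end{proof}

\begin{proposition}\label{slow}
If $f\in\mathcal V$ has a periodic point $p$ with $\det Df(p)=0$, then $\Cor(n)\ge e^{-C\sqrt n}$ for all large $n$.
\end{proposition}

\begin{proof}
Let $k$ be the period of $p$. Let $H\ge2$ bound $\|Df\|$, $|\det Df|$ and the Lipschitz constant of $\det Df$. Put $\ell=\lceil\sqrt{2kn}\rceil$ and $\varrho=H^{-2\ell}$, where $n$ is so large that $\ell\le n$.

If $x\in\overline B(p,\varrho)$ and $j<\ell$, then $\dist(f^jx,f^jp)\le H^{-\ell}$. Hence $|\det Df(f^jx)|\le H^{1-\ell}$ for every multiple $j$ of $k$ in $[0,\ell)$. There are at least $\ell/k$ of these, so
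\[
|\det Df^n(x)|\le H^{n-\ell^2/k}\le H^{-n}.
\]
Thus $f^n(\overline B(p,\varrho))$ has volume at most $H^{-n}$. As $\mu\ll m$, Lemma~\ref{ball} applies for large $n$.

It remains to show that $\mu(B(p,\varrho/2))\ge c\varrho^2$. By Theorem~\ref{coupling}(ii) there is $n'$ such that a scheme started at $(s,1)$, $s\le u$, has a state with time in $[u,u+n']$ with probability at least $1/2$. Take $u=-n'-\max_i\ell_i$. By (R4) the scheme visits $(0,1)$ with probability at least $c$, so $\mu\ge c\rho_1m$. Choose a ball $D$ on whose closure $\rho_1>0$. Since $p\in\Lambda$, (V2) gives $z\in D$ and $N$ with $f^N(z)=p$. By invariance,
\[
\mu(B(p,\varrho/2))\ge\mu(B(z,H^{-N}\varrho/2))\ge c\varrho^2 .
\]
Therefore $\Cor(n)\ge cH^{-6\ell}$.
\end{proof}

\begin{proposition}\label{dense}
The maps having a periodic critical point are dense in $\mathcal V$.
\end{proposition}

\begin{proof}
Let $f_0(s,x)=(ds,Q(x))$, and for $j\ge1$ put $y_j=Q^j(0)$ and $D_j=(Q^{j-1})'(y_1)$. The $y_j$ are non-zero and end in a repelling cycle. So there is $\chi>1$ such that $b_j=\chi^{1-j}D_j$ takes finitely many values, all non-zero.

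The critical points of $f\in\mathcal V$ form a circle close to $\{x=0\}$. For $p$ on this circle, write the second coordinate of $f^j(p)$ as $y_j+b_jE_j$. With $\varepsilon=\|f-f_0\|_{C^0}$ we have
\[
E_{j+1}=\chi E_j+O(E_j^2+\varepsilon).
\]
Near $f^j(p)$ we measure distances in the norm $\max\{|s|,|x/b_j|\}$. At height $y_j$, the derivative $Df_0$ expands these norms by at least $\min\{d,\chi\}$. Hence there are $\eta,K>0$ and $\chi_1>1$, depending only on $Q$ and $d$, such that for $f$ close enough to $f_0$ in the $C^1$ topology:
\begin{enumerate}
\item[(a)] $K\varepsilon<\eta$, and if $K\varepsilon\le|E_j|\le\eta$ then $E_{j+1}/E_j\ge\chi_1$;
\item[(b)] if $|E_j|\le\eta$, the local inverse of $f$ sending $f^{j+1}(p)$ to $f^j(p)$ is defined on the ball of radius $4\eta$ and contracts by $1/\chi_1$, and its image is at a definite distance from $\{x=0\}$.
\end{enumerate}

\emph{Step 1: some critical point has $|E_j|\le\eta$ for all $j$.} Let $A^+$ and $A^-$ be the sets of critical points for which the first $E_j$ outside $[-\eta,\eta]$ exists and is positive, respectively negative. By (a), a term equal to $\pm\eta$ is followed by an exit on the same side. So belonging to $A^\pm$ is an open condition on $(f,p)$. The critical circle is connected, and it is therefore enough to show that both sets are non-empty for $\hat f$.

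For $\hat f$ and $p=(s,0)$ we have $\varepsilon=\tau$ and, for fixed $j$,
\[
E_j=\tau\chi^{j-1}S_j(s)+O_j(\tau^2),\qquad S_j(s)=\sum_{i=1}^jD_i^{-1}\sin(2\pi d^{i-1}s).
\]
The function $S_j$ is odd, and $\int S_j^2\ge1/2$ by orthogonality, since $D_1=1$. So it takes values above $1/2$ and below $-1/2$. Fix $j$ with $\chi^{j-1}>4K$. For small $\tau$ we have $|E_i|\le\eta$ for all $i\le j$, while $E_j>K\tau$ at one point and $E_j<-K\tau$ at another. By (a) these points lie in $A^+$ and $A^-$.

\emph{Step 2: closing the orbit.} Let $p$ be given by Step 1, and let $y$ be a point of the repelling cycle. Since $Q$ is mixing, the preimages of $0$ accumulate on $y$. Fix $v$ and $N$, depending only on $Q$ and $d$, with
\[
Q^N(v)=0,\qquad |v-y|<\eta\min_j|b_j|,\qquad d^{-N}<\eta .
\]
Each point of $\{x=0\}$ has $d^N$ equally spaced preimages under $f_0^N$ at height $v$. Their orbits avoid $\{x=0\}$ before time $N$, because $0$ is not periodic. If $\tau$ and $\mathcal V$ are small, they continue to preimages of $p$ under $f^N$. So whenever $y_j=y$, one of these preimages lies within $4\eta$ of $f^j(p)$.

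Pulling it back by (b), we get points $z_j\to f(p)$ whose orbits land on $p$ and, until then, avoid a strip $\{|x|\le\eta'\}$. Here $\eta'$ depends only on $Q$ and $d$, so we may assume that $p\in\{|x|<\eta'/2\}$. Let $\xi(x)$ be smooth, equal to $1$ for $|x|\le\eta'/2$ and to $0$ for $|x|\ge\eta'$. For the map $f+(z_j-f(p))\,\xi$, the point $p$ is critical and periodic. These maps converge to $f$ in the $C^3$ topology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
The first assertion follows from Propositions~\ref{slow} and~\ref{dense}, together with (V1) and Theorem~\ref{thB}(i). In the definition of $\Cor(n)$ it is enough to use continuous $\varphi$. By (V2), $\Cor(n)$ is then a supremum of continuous functions of $f$. So, for each $N$, the set of $f$ with $\Cor(n)>e^{-\sqrt n\log n}$ for some $n\ge N$ is open and dense. Intersect over $N$.
\end{proof}

\subsection{Circle maps with prescribed rates}
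We prove Theorem~\ref{thC}. For $\upsilon=1$, apply Lemma~\ref{ball} to $x\mapsto2x$ with $\varrho=2^{-n-2}$. In the other cases we imitate a flat critical point, as in \cite{BM}, by a sequence of cubic ones.

\subsubsection*{The map}
Let $Y=[1/3,2/3]$ and $f(x)=3x\bmod1$ outside $Y$. For $k\ge k_0$ let $I_k$ be an interval made of an even number of \emph{laps} of length $3^{-k/3}/2$, with
\[
|I_k|\asymp e^{-k^\upsilon}\qquad\text{or}\qquad|I_k|\asymp k^{-a-2},
\]
according to the case. Place the $I_k$ side by side, starting at $1/2$. If $k_0$ is large they accumulate at a point $x_\infty<2/3$.

Let $h(u)=\int_0^u30v^2(1-v)^2\,dv$. On the laps of $I_k$ define $f$ alternately as $3^{-k}h(u)$ and $3^{-k}h(1-u)$, where $u\in[0,1]$ is the affine coordinate of the lap. Let $e(x)$ be the distance from $f(x)$ to the endpoints of the image of the lap of $x$. Since $h'(u)\ge7.5u^2$ and $h(u)\le10u^3$ for $u\le1/2$, we have
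\begin{equation}\label{laps}
|f'|\ge3e^{2/3},\qquad|f'|\asymp\dist(\cdot,\cc)^2,\qquad|f''|\le C\dist(\cdot,\cc),
\end{equation}
where $e=e(x)$, and $\cc$ consists of $x_\infty$ and the endpoints of these laps.

The intervals $[1/3,1/2]$ and $[x_\infty,2/3]$ are two more laps. Map each increasingly onto $[0,1]$, joining $3x$ smoothly at $\partial Y$. We take $f'\ge3$ except near the endpoint $x_*\in\cc$, where $f-f(x_*)$ is a large multiple of $(x-x_*)^3$. Then \eqref{laps} holds on all of $Y$. It shows that $f$ is $C^2$ and that $\cc$ is non-degenerate, with $\beta=2$.

\subsubsection*{The tails}
Let $F=f^R$ be the first return map to $Y$. The image of a lap is $[0,3^{-k}]$ for some $k\ge0$, which up to a null set is a union of gaps of the middle-third Cantor set. If $f(x)$ lies in a gap of length $3^{-j}$, then $R(x)=j$ and $e(x)\ge3^{-j}$. So $F$ has full branches and, by \eqref{laps},
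\begin{equation}\label{return}
|F'|\ge3^{R/3},\qquad\dist(\cdot,\cc)\ge c\,3^{-R/3},\qquad|F''|/|F'|^2\le C .
\end{equation}
The iterates of $F$ thus have bounded distortion. Every interval contains a subinterval that some iterate of $f$ maps onto $\operatorname{int}Y$, so $f$ is topologically mixing. By the folklore theorem applied to $F$, any absolutely continuous $f$-invariant probability measure $\mu$ is comparable to $m$ on $Y$.

In a lap with image $[0,3^{-k}]$, $k\le n$, the set $\{R>n\}$ is the preimage of a set of relative measure $(2/3)^{n-k}$. The critical points being cubic, its relative measure is at most $C(2/3)^{(n-k)/3}$. Therefore
\[
m(R>n)\le Ce^{-cn}+\sum_{k>n/2}|I_k|,
\]
and $n\,m(R>n)$ is bounded by a rate $r$ with the exponent $\upsilon$ or $a$. By bounded distortion, the times of visit to $Y$ of an $m$-distributed point satisfy hypothesis (a) of Lemma~\ref{long}, with $\zeta=1$ and a multiple of $r$.

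Take $\alpha=1/4$ and $\gamma<1/20$ satisfying \eqref{gamma}. Let $L$ be given by Lemma~\ref{long} for $\eta=\gamma$. By \eqref{return}, if $\delta$ is small then $\dist(x,\cc)<\delta$ implies $x\in Y$, $R(x)>L$ and $-\log\dist(x,\cc)\le R(x)$. Hence
\[
S_n(x):=\sum_{j<n}-\log\dist_\delta(f^jx,\cc)\le\Sigma_L(0,n).
\]
Using \eqref{return} for the complete excursions from $Y$, and \eqref{laps} for the last one, we get
\[
\log|(f^n)'|\ge\tfrac n3\log3-2S_n-C .
\]
Thus $\Gamma^n\subset\{\Sigma_L(0,n)>\gamma n\}$ for large $n$, and $m(\Gamma^n)\le\hat r(n)$. In particular $f$ is non-uniformly expanding.

\subsubsection*{The correlations}
In the stretched exponential case, $f^n(I_{2n})=[0,3^{-n-1}]$. Lemma~\ref{ball} gives $\Cor(n)\ge c|I_{2n}|^2\ge e^{-Cn^\upsilon}$ for large $n$.

In the polynomial case let $N=Kn$, for an integer $K$, and let $G=(0,3^{-N})$. Almost every point of $I_k$, $k\ge N$, visits $G$ at least $k-N$ times before returning to $Y$. So
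\[
\mu(G)\ge c\sum_{k\ge N}(k-N)|I_k|\ge cN^{-a}.
\]
If $x\in Y$ and $f^n(x)\in G$, then $R>N$ at the last visit to $Y$ before time $n$. So
\[
\mu(Y\cap f^{-n}G)\le n\,\mu(Y\cap\{R>N\})\le CN^{-a}/K .
\]
These constants do not depend on $K$. For large $K$, the correlation at time $n$ of $\varphi=1_G$ and $\psi=\dist(\cdot,S^1\setminus Y)$ is therefore at least $cN^{-a}$. \qed

\section{Random renewal structures}

In this section we prove Theorem~\ref{scheme}. We take $\epsilon$ small enough that $\log\|Df_t\|\le A$ for $t\in T_\epsilon$.

\subsection{Hyperbolic times and branches}
Let $\lambda=e^{-\alpha/2}$. An integer $n\ge1$ is a \emph{hyperbolic time} for $(\w,x)$ if, for $1\le k\le n$,
\[
\prod_{j=n-k}^{n-1}\|Df_{\w_j}(f_\w^jx)^{-1}\|\le\lambda^k\quad\text{and}\quad\dist_\delta(f_\w^{n-k}x,\cc)\ge\lambda^{bk}.
\]
In that case $n-k$ is a hyperbolic time for $(\sigma^k\w,f^k_\w x)$ for every $k<n$. Write $\mathcal J_n=|\det Df_\w^n|$.

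\begin{proposition}\label{hyp}
There are $0<\zeta<1$ and $\delta_1,C_0>0$ such that, for small $\epsilon$ and all $\w\in\Omega$:
\begin{enumerate}
\item[(i)] If $x\notin\Gamma_\w^n$, then $(\w,x)$ has at least $\zeta n$ hyperbolic times in $[1,n]$.
\item[(ii)] If $n$ is a hyperbolic time for $(\w,x)$, then $f^n_\w$ maps a neighbourhood of $x$ diffeomorphically onto $B(f_\w^nx,\delta_1)\subset M\setminus\partial M$. For $y,z$ in this neighbourhood and $0\le k<n$, we have $f^k_\w y\notin\cc$,
\[
\|Df^{n-k}_{\sigma^k\w}(f_\w^ky)^{-1}\|\le\lambda^{(n-k)/2}\quad\text{and}\quad\log\frac{\mathcal J_n(y)}{\mathcal J_n(z)}\le C_0\dist(f_\w^ny,f_\w^nz).
\]
\end{enumerate}
\end{proposition}

These are the random versions \cite{AA,AV13} of results of \cite{ABV}; see also \cite[Propositions 6.2 and 6.3]{LV}. Part (i) uses only the sums at time $n$. Indeed, Pliss's lemma shows that the two conditions defining a hyperbolic time hold with frequencies at least $\alpha/(2A)$ and $1-2\gamma/(b\alpha)$, and these add up to more than $1$ by \eqref{gamma}.

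Put $\kappa=\lambda^{1/3}$, and fix a small $\delta_2<\min\{\delta_1/3,1/4\}$. Choose points $z_1,\dots,z_J$ in the set $\{\dist(\cdot,\partial M)\ge\delta_1\}$ such that the balls $B_j'=B(z_j,\delta_2)$ cover this set. We may assume that the closed balls $B_j=\overline B(z_j,2\delta_2)$ are convex. Let $\rho_j$ be a smooth probability density, supported in the interior of $B_j$ and positive on the closure of $B'_j$. Let $K_0\ge1$ bound all $\rho_j$ and $\|D\rho_j\|$.

\begin{definition}
A \emph{branch of order $n\ge1$ over $B_j$} for $\w$ is a compact set $V$ such that $f^k_\w(V)\cap\cc=\emptyset$ for $k<n$, the map $f_\w^n\colon V\to B_j$ is a diffeomorphism, and for all non-zero tangent vectors $v$ at points of $V$,
\begin{align}
\|Df_\w^kv\|&<\kappa^{n-k}\|Df_\w^nv\|\qquad(0\le k<n),\label{B1}\\
|D(\log \mathcal J_n)v|&<(C_0+1)\|Df_\w^nv\|.\label{B2}
\end{align}
It is \emph{$i$-admissible} if moreover $\rho_i>0$ and $|D(\log\rho_i)v|<\|Df_\w^nv\|$ on $V$.
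\end{definition}

Since $B_j$ is connected, distinct branches of the same order over $B_j$ are disjoint. Their volume is bounded below, so they are finite in number. The inequalities being strict, an admissible branch persists and varies continuously under small changes of $\w_0,\dots,\w_{n-1}$.

\begin{lemma}\label{adm}
If $n$ is a hyperbolic time for $(\w,x)$ and $\rho_i(x)>2K_0\kappa^n$, then $x$ lies in an $i$-admissible branch of order $n$ over some $B_j$ with $f^n_\w x\in B'_j$.
\end{lemma}

\begin{proof}
Proposition~\ref{hyp}(ii) provides a branch $V\ni x$ over such a ball. Its diameter is at most $\kappa^n$, so $\rho_i>K_0\kappa^n$ on $V$. Hence $|D(\log\rho_i)v|\le\kappa^{-n}\|v\|<\|Df^n_\w v\|$.
\end{proof}

\subsection{Decomposition of the densities}
Fix $\w$ and $i$, and let $\eta>0$ be small. We define the fraction $w_n(x)$ of the density at $x$ that is still unused at time $n$. Let $w_0=1$. Given $w_{n-1}$, for each $i$-admissible branch $V$ of order $n$ over a ball $B_j$, put
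\[
\xi_V=\frac{\rho_iw_{n-1}}{\mathcal J_n}\Big|_V,\qquad p_V=\eta\min_V\xi_V,\qquad g_V=p_V\,\frac{\rho_j\circ f_\w^n}{\xi_V}\,1_V .
\]
Let $g_n$ be the sum of these $g_V$, and let $w_n=(1-g_n)w_{n-1}$. By the change of variables formula,
\begin{equation}\label{push}
(f_\w^n)_*(g_Vw_{n-1}\rho_i\,m)=p_V\,\rho_j\,m .
\end{equation}
The construction up to time $n$ involves no choices and uses only $\w_0,\dots,\w_{n-1}$. By the persistence of branches, it depends measurably on them.

\begin{lemma}\label{dec}
If $\eta$ is small enough, independently of $\w$, then $0\le g_n\le1/2$ for all $n$. Moreover, let $H_\ell$ be the set of $x$ such that $(\w,x)$ has at least $\zeta\ell/2$ hyperbolic times in $[1,\ell]$. Then
\begin{equation}\label{rest}
\int_{H_\ell}w_\ell\,\rho_i\,dm\le Ce^{-c\ell},
\end{equation}
with constants independent of $\w$.
\end{lemma}

\begin{proof}
Let $C_1=JK_0(C_0+4)$, and choose $\eta$ with $\eta JK_0\le1/2$ and $2\eta C_1\le1-\kappa$. We claim that $g_n$ is $C^1$ and that, everywhere on $M$,
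\[
0\le g_n\le\tfrac12,\qquad|Dg_n\,v|\le\eta C_1\|Df^n_\w v\| .
\]
Assume this for all indices less than $n$, and let $V$ be an admissible branch of order $n$. By \eqref{B1}, on $V$ we have
\[
|D(\log w_{n-1})v|\le2\eta C_1\sum_{k<n}\|Df_\w^kv\|\le\|Df_\w^nv\| .
\]
With \eqref{B2} and admissibility, this gives $|D(\log\xi_V)v|\le(C_0+3)\|Df_\w^nv\|$. Since $B_j$ is convex and has diameter at most $1$,
\begin{equation}\label{ratio}
\eta e^{-(C_0+3)}\le p_V/\xi_V\le\eta\quad\text{on }V .
\end{equation}
It follows that $g_V\le\eta K_0$ and $|Dg_Vv|\le\eta K_0(C_0+4)\|Df_\w^nv\|$. Also $g_V$ vanishes near $\partial V$, so it is $C^1$ on $M$. A point lies in at most $J$ branches of order $n$, and the claim follows.

By Lemma~\ref{adm} and \eqref{ratio}, there is $\eta_1>0$ such that $g_n(x)\ge\eta_1$ whenever $n$ is a hyperbolic time for $(\w,x)$ and $\rho_i(x)>2K_0\kappa^n$. A point $x\in H_\ell$ has at least $\zeta\ell/4$ hyperbolic times in $[\zeta\ell/4,\ell]$. So either $\rho_i(x)\le2K_0\kappa^{\zeta\ell/4}$ or $w_\ell(x)\le(1-\eta_1)^{\zeta\ell/4}$. This proves \eqref{rest}.
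\end{proof}

\subsection{The scheme and its tail}
Let $\w\in\Omega_*$. Since $M\setminus H_\ell\subset\Gamma_\w^\ell$, \eqref{rest} shows that $w_n$ decreases to $0$ almost everywhere for $\rho_im$. Therefore the numbers $g_V(x)w_{n-1}(x)$, where $V$ runs over the $i$-admissible branches of all orders $n$, add up to $1$. The same holds for every shift of $\w$.

Choose $x_s$ with law $\rho_im$. In the state $(k_p,i_p)$, use the decomposition of $\rho_{i_p}$ for $\sigma^{k_p}\w$, and select the branch $V$ with probability $g_V(x_{k_p})w_{n-1}(x_{k_p})$. If $V$ has order $n$ and lies over $B_j$, the next state is $(k_p+n,j)$. Let $\cg_p$ be generated by the first $p$ selected branches.

By \eqref{push} and induction, given $\cg_p$ the branch $V$ is selected with probability $p_V$, and then $x_{k_{p+1}}$ has law $\rho_jm$. This is (R1). Each selected branch contains the current point and lies in the ball over which the previous branch was taken. So the inverse maps can be composed, and \eqref{B1} gives (R2).

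We prove (R3). The event $x_s\in\Gamma^\ell_{\sigma^s\w}$ has probability at most $K_0m(\Gamma^\ell_{\sigma^s\w})$. Outside it, $x_s$ has at least $\zeta\ell$ hyperbolic times in $[1,\ell]$. Hence, for \emph{every} $k\in[s,s+\zeta\ell/2]$, the point $x_k$ lies in the set $H_\ell$ associated with $\sigma^k\w$. For a given $k$, the probability that $x_k$ lies in this set and a step longer than $\ell$ starts at $k$ is at most $Ce^{-c\ell}$, by (R1) and \eqref{rest}. Summing over $k$ gives (R3).

\subsection{Recurrence and period}
It remains to prove (R4). We first find branches for the unperturbed map. Let $X_j$ be the set of points $x$ having infinitely many hyperbolic times $n$ for $f$ with $f^nx\in B_j'$. Since $f$ is non-uniformly expanding, these sets cover almost all of $M$. So one of them, say $X_1$, is dense in a non-empty open set $W'\subset W$.

Call $y$ \emph{$k$-regular} if $y,\dots,f^{k-1}y\notin\cc$. The $k$-regular points form an open dense set, on which $f^k$ is a local diffeomorphism. We use the following observation.

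\smallskip
$(*)$ \emph{Let $y$ be $k$-regular, with $\rho_i(y)>0$, and let $x=f^ky$. If $n$ is a sufficiently large hyperbolic time of $x$ with $f^nx\in B_1'$, then $y$ lies in an $i$-admissible branch of order $k+n$ over $B_1$.}
\smallskip

Indeed, the branch at $x$ given by Proposition~\ref{hyp}(ii) has diameter at most $\lambda^{n/2}$. For large $n$ it can be pulled back to a small neighbourhood of $y$. There the quantities $\|Df^lv\|$ for $l\le k$, $|D(\log\mathcal J_k)v|$ and $|D(\log\rho_i)v|$ are at most $C(y,k)\lambda^{n/2}\|Df^{k+n}v\|$. Since $\lambda^{1/2}<\kappa$ and $C_0<C_0+1$, the required inequalities hold for large $n$.

By essential transitivity, for each $i$ there is $k$ such that the open set $\{\rho_i>0\}\cap f^{-k}W'$ is non-empty. It then contains a $k$-regular point $y$ with $f^ky\in X_1$. By $(*)$, $f$ has an $i$-admissible branch over $B_1$. Fix one for each $i$.

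Let $q$ be the greatest common divisor of the orders of all $1$-admissible branches of $f$ over $B_1$. Fix finitely many of them whose orders have this greatest common divisor. Choose $\epsilon_0$ so that all the branches we have fixed persist for every $\w\in\Omega$. For a branch of order $n$ we have $p_V\ge\eta2^{-n}\min_V(\rho_i/\mathcal J_n)$, so these branches are selected with probabilities bounded below. Every large multiple of $q$ is a sum of orders of the fixed $1$-admissible branches. This gives (R4), with $q\mid\ell_1$.

Finally, suppose that $f$ is essentially mixing. For a residue $h$ modulo $q$, let $X_{1,h}$ be defined like $X_1$, with the extra condition $n\equiv h$. Some $X_{1,h}$ is dense in a non-empty open subset of $W'$. The argument above now works for every large $k$, and produces $1$-admissible branches over $B_1$ of order congruent to $k+h$. Thus $q$ divides $k+h$ for all large $k$, and $q=1$. \qed

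\section{Coupling of renewal schemes}

\subsection{Time spent in long steps}
We prove Lemma~\ref{long}. As is usual for sums with heavy tails \cite{N79}, the very long steps are discarded first.

\subsubsection*{Exponential and stretched exponential rates}
Here (a) implies (b), with $Z_k=1$ and $K=3$, so we assume (b). Group the possible starting times $k$ according to the dyadic size of $|k-u|/n$. We find that a step longer than $n$ meets $[u,u+n]$ with probability at most
\[
\sum_{i\ge0}K2^in\;r(2^{i-1}n)\le\hat r(n).
\]
The other steps that meet $[u,u+n]$ start in $[u-n,u+n]$. Let $X_p=k_{p+1}-k_p$ if this lies in $(L,n]$ and $|k_p-u|\le n$, and let $X_p=0$ otherwise. Put $z=\frac c2n^{\upsilon-1}$, where $c$ is the constant in $r$. For $\ell\le n$ we have $e^{z\ell}-1\le z\ell e^{c\ell^\upsilon/2}$. Hence
\[
\EE[e^{zX_p}\mid\cg_p]\le\exp\big(z\,\varepsilon_LZ_{k_p}1_{\{|k_p-u|\le n\}}\big),\qquad\varepsilon_L=\sum_{\ell>L}\ell e^{c\ell^\upsilon/2}r(\ell-1).
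\]
The $k_p$ are distinct, so the associated supermartingale gives $\EE\, e^{z\sum X_p}\le e^{z\varepsilon_LKn}$. Choose $L$ with $\varepsilon_LK\le\eta/2$. Then $\PP(\sum X_p>\eta n)\le e^{-c\eta n^\upsilon/4}$.

\subsubsection*{Polynomial rates}
An \emph{$\ell$-block} is a half-open interval of length $\zeta\ell/2$. It is \emph{marked} if a step longer than $\ell$ starts in it; there is then exactly one such step. Condition successively on the first $k_p$ in each block. By (a), any $h$ given disjoint $\ell$-blocks are all marked with probability at most $r(\ell)^h$.

For the scales $\ell=2^iL\le n$ put
\[
\eta_\ell=\eta'\big((L/\ell)^{a/2}+(\ell/n)^{1/2}\big),
\]
where $\eta'\in(0,1)$, depending only on $\eta$ and $a$, is so small that $2\sum_\ell\eta_\ell\le\eta$. Let $D=(5/\eta')^2$ and $y=\lceil n/D\rceil$.

First let $\ell=2^iy$, $i\ge0$. A step with length in $(\ell,2\ell]$ that meets $[u,u+n]$ starts in $[u-2\ell,u+n]$. This interval is covered by at most $CD$ $\ell$-blocks. So a step longer than $y$ meets $[u,u+n]$ with probability at most $CD\sum_ir(2^iy)\le\hat r(n)$.

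Now let $\ell=2^iL<y$. Cover $[u-2n,u+n]$ by at most $Cn/\ell$ disjoint $\ell$-blocks, and let $N_\ell$ be the number of marked ones. The steps with length in $(L,y]$ contribute at most $\sum_\ell2\ell N_\ell$ to $\Sigma_L(u,n)$. If this exceeds $\eta n$, then $N_\ell\ge h_\ell:=\lceil\eta_\ell n/\ell\rceil$ for some $\ell$. Using $\binom Nh\le(eN/h)^h$, we get
\[
\PP(N_\ell\ge h_\ell)\le\Big(\frac{Cr(\ell)}{\eta_\ell}\Big)^{h_\ell}\le\Big(\frac{C}{\eta'}(L\ell)^{-a/2}\Big)^{h_\ell}\le\ell^{-ah_\ell/2},
\]
provided $L\ge2$ is large enough. Moreover $h_\ell\ge\eta'(n/\ell)^{1/2}\ge5$. The last bound is thus at most $n^{-5a/4}$ if $\ell\ge\sqrt n$, and at most $2^{-a\eta'n^{1/4}/2}$ if $\ell<\sqrt n$. There are $O(\log n)$ scales, so the sum is $O(n^{-a})$. \qed

\subsection{Meeting of nearby states}
We turn to Theorem~\ref{coupling}. In cases (ii) and (iii), let $\PP$ be the law of the two sequences of states for the given $\w$. In case (i), let $\PP$ be the average of these laws with respect to $P$. By (R1), the probability of any history of states ending by time $k$ depends only on $(\w_j)_{j<k}$. In case (i) this has the following consequence:
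\begin{equation}\label{fresh}
\text{given such a history, the $\w_j$ with $j\ge k$ are independent with law $\theta$.}
\end{equation}

Let $\mathcal F_k$ be generated by the states of both schemes, up to and including the first state of each with time at least $k$. Call an integer $k\ge u$ \emph{$L$-good} if both schemes have a state with time in $[k,k+L]$. This event belongs to $\mathcal F_k$.

\begin{lemma}\label{meet}
For every $L$ there are $N\ge1$ and $c_2>0$ with the following property. If $k$ is $L$-good then, given $\mathcal F_k$, the schemes have a common state with time in $[k,k+N]$ with probability at least $c_2$. In cases (ii) and (iii), $N$ and $c_2$ do not depend on $\w$.
\end{lemma}

\begin{proof}
If $q=1$, take $N=L+\max_i\ell_i$. By (R4), for every $\w$, each scheme visits $(k+N,1)$ with probability at least $c_0^{N+1}$.

Suppose $q>1$, so that we are in case (i). The noise may now change the residues of the times modulo $q$. Consider the set of $n\ge1$ such that the scheme started at $(0,1)$ visits $(n,1)$ with positive averaged probability. It is non-empty by (R4), and closed under addition by \eqref{fresh}. So its image $H$ in $\ZZ/q\ZZ$ is a subgroup. For each $h\in H$ fix an element $n_h$ of this set with residue $h$.

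Let $(j,i)$ and $(j',i')$ be the first states of the two schemes with time at least $k$. Since $s,s'\in q\ZZ$, (R4) shows that almost surely the residues of $j+\ell_i$ and $j'+\ell_{i'}$ lie in $H$. Let $h\in H$ be the second residue minus the first. Consider the following moves.
\begin{enumerate}
\item The first scheme goes to the earliest state $(v,1)$ offered by (R4) with $v\ge k+L$.
\item From there it goes to $(v+n_h,1)$.
\item Both schemes go to the earliest common state offered by (R4). There is one, because $v+n_h+\ell_1\equiv j'+\ell_{i'}$ modulo $q$.
\end{enumerate}
The total duration is bounded in terms of $L$. Moves (1) and (3) have probabilities bounded below for every $\w$. The probability of move (2) depends only on $\w_v,\dots,\w_{v+n_h-1}$. By \eqref{fresh}, its conditional average is one of finitely many positive numbers.
\end{proof}

\subsection{End of the proof}
We first check that Lemma~\ref{long} applies to each scheme, with the filtration generated by its states. In case (ii), hypothesis (a) holds for a rate $\hat r$, by (R1) and (R3). In case (i) it holds for the same reasons, together with \eqref{fresh}.

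In case (iii), choose $c'>0$ so small that
\[
Z(\w)=\sum_{\ell\ge1}e^{c'\ell^\upsilon}\big(Cm(\Gamma_\w^\ell)+Ce^{-c\ell}\big)
\]
is integrable, where $C,c$ are the constants of (R3). A step starting at time $k$ is longer than $\ell$ with conditional probability at most $Z(\sigma^k\w)e^{-c'\ell^\upsilon}$. By Birkhoff's theorem for $\sigma$ and $\sigma^{-1}$, there is $n_1(\w)<\infty$ such that
\[
\sum_{|k|\le2N}Z(\sigma^k\w)\le5N\int Z\,dP\qquad\text{for all }N\ge n_1(\w).
\]
So hypothesis (b) holds when $n\ge\max\{|u|,n_1(\w)\}$, with $K$ independent of $\w$.

Let $L$ be given by Lemma~\ref{long} for $\eta=1/4$, and let $N,c_2$ be given by Lemma~\ref{meet}. We may assume $n\ge4N$. A time that is not $L$-good lies strictly inside a step longer than $L$ of one of the schemes. Hence, outside an event of probability $2\hat r(n)$, there are at least $n/2$ good times in $[u,u+n]$, and so at least $n/4$ in $[u,u+n-N]$.

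Let $u_1$ be the first good time, and let $u_{p+1}$ be the first good time not less than $u_p+N$. These are stopping times for $(\mathcal F_k)$. Outside the exceptional event, $u_p+N\le u+n$ for all $p\le n/(4N)$. Whether the schemes have a common state with time in $[u_p,u_p+N]$ is determined by $\mathcal F_{u_p+N}$. Applying Lemma~\ref{meet} at $u_1,u_2,\dots$ in turn, we see that the probability of having no common state with time in $[u,u+n]$ is at most
\[
2\hat r(n)+(1-c_2)^{\lfloor n/(4N)\rfloor}.
\]
This is bounded by a rate with the same exponent as $r$, and Theorem~\ref{coupling} follows. \qed

\end{document}
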